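\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\mathbb{Z}[1/2]}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Sign}{\mathcal{S}\mathrm{ign}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sper}{Sper}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\vcd}{vcd_2}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

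\begin{document}

\title{The global signature without residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an integral regular scheme whose function field has virtual cohomological $2$-dimension $s$. A theorem of Jeremy Jacobson says that, for $j>s$, the signature identifies the cohomology of the $j$th power of the fundamental ideal sheaf with the integral cohomology of the real spectrum of $X$. We give a short proof that uses no residue maps, no purity theorem and no resolution of either sheaf. It shows directly that the real spectrum of each local ring of $X$ splits into pieces defined by the signs of $j$ units. The excellence and separatedness hypotheses are not needed. We also recover the Atiyah--Hirzebruch spectral sequence for Witt groups with $2$ inverted and the boundedness of torsion in the Witt groups.
\end{abstract}

\maketitle

\section{Introduction}

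Let $X$ be an integral smooth variety of dimension $d$ over $\R$. In \cite{CTP}, Jean-Louis Colliot-Th\'el\`ene and Raman Parimala proved that unramified mod $2$ cohomology in any degree above $d$ counts the connected components of $X(\R)$. Claus Scheiderer extended this to higher cohomology groups and to general schemes \cite{S94}. An integral version was found by Jeremy Jacobson \cite[Theorem 1.1]{J14}. It concerns the filtration of the Witt sheaf $\W$ by the powers $\I^j$ of the fundamental ideal.

\begin{theorem}[Jacobson]\label{thm:intro}
Let $X$ be an integral, separated, smooth $\R$-scheme of finite type and of dimension $d$. For $j\geq d+1$ and $p\geq 0$, the signature divided by $2^j$ gives an isomorphism
\[
H^p_{Zar}(X,\I^j)\simeq H^p_{sing}(X(\R),\Z).
\]
\end{theorem}

In its full form \cite[\S4.3]{J14}, the theorem is an isomorphism of sheaves on any excellent, integral, noetherian, regular, separated scheme over a field of characteristic different from $2$. The number $d$ is then replaced by the virtual cohomological $2$-dimension $s$ of the function field $K$. We prove this full form, with fewer hypotheses, as Theorem \ref{thm:main}.

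The proof in \cite{J14} writes both sheaves as kernels of residue maps and compares the residues. It needs purity for Witt groups \cite{BW,BGPW}, the compatibility of residues with the filtration, and Scheiderer's Gersten resolution for real spectra of excellent schemes \cite{S95}. It also needs a bound on the cohomological dimension of the residue fields, and the determination of the image of the signature over fields \cite{AK}. The later article \cite{J17} extends the comparison in the limit $j\to\infty$ to singular schemes, and again passes through purity. For recent work on the range $j\leq d$ see \cite{BL}.

We use none of the ingredients just listed. For units $a_1,\dots,a_n$ of a local ring $A$ of $X$, call the subset $\{a_1>0,\dots,a_n>0\}$ of the real spectrum a \emph{cell}. It is the support of the signature of an $n$-fold Pfister form. Surjectivity of the signature follows from two facts.
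\begin{enumerate}[(a)]
\item Every open cover of the real spectrum of $A$ is refined by a finite partition into cells (Lemma \ref{lem:partition}).
\item If $n>\max(s,1)$, a cell defined by $n$ units can be defined by $n-1$ units (Proposition \ref{prop:shorten}).
\end{enumerate}
For (b) we replace the $a_i$ by units $c_i$ that define the same cell and are nowhere all negative. Then the $c_i$ are all positive exactly where they all have the same sign, and this is a list of $n-1$ conditions. Fact (a) also yields the comparison between Zariski and real cohomology. Injectivity is a question about the field $K$ alone.

The deep results that remain are present in \cite{J14} as well. One is the Milnor conjecture, which we apply only to $K$ and $K(\sqrt{-1})$. The other is that Witt groups and \'etale cohomology groups of $A$ inject into those of $K$. We use this only to match our sheaves and maps with those in Jacobson's statement. The isomorphism itself, Theorem \ref{thm:main}(i), is proved without it.

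The individual ideas have classical sources. Fact (b) is a version, for units of a local ring, of the Br\"ocker--Scheiderer theorem on the number of inequalities defining a basic open set \cite{S89}, \cite[\S6.5]{BCR}. Making the pure part of a Pfister form weakly represent $1$ in order to remove an inequality is the strategy of that theorem, in particular of Louis Mah\'e's elementary proof \cite{M89}. Lemma \ref{lem:weak} adapts a standard argument on quadratic modules and semiorderings due to Br\"ocker and Prestel, see \cite{Marshall}. Signatures of semilocal rings were compared with those of their residue fields by Manfred Knebusch \cite{Kn}. Our contribution is the observation that these ideas prove Jacobson's theorem directly, and that over a local ring each of them takes only a few lines. We prove all that we need of them.

\section{The total signature}

Throughout, $2$ is invertible in all rings and on all schemes.

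\subsection{The real spectrum}\label{sub:sper}
A point $\xi$ of the real spectrum $\sper A$ of a ring $A$ is a prime ideal $\p$ together with an ordering of the residue field $k(\p)$. It is determined by its \emph{prime cone} $P_\xi=\{a\in A: a(\xi)\geq 0\}$. The sets
\[
H(a_1,\dots,a_n)=\{\xi: a_1(\xi)>0,\dots,a_n(\xi)>0\}
\]
form a basis of the topology, and the empty list gives the whole space. We call such a set a \emph{cell} when the $a_i$ are units. Cells are open and closed. We use the following basic facts \cite[\S4.3 and \S7.1]{BCR}.
\begin{enumerate}[(R1)]
\item $\sper A$ is a spectral space, in particular quasi-compact.
\item Every prime cone lies in a maximal one. If $P_\xi\subset P_\eta$, then every neighbourhood of $\eta$ contains $\xi$.
\item A \emph{preordering}, that is, a subset of $A$ containing the squares and closed under sums and products, either contains $-1$ or lies in a prime cone.
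\end{enumerate}
We write $C(\sper A,M)$ for the locally constant functions with values in $M$. For a scheme $X$, the real spectra of the affine opens glue to a space $X_r$, with a continuous map $\supp:X_r\to X$.

\subsection{Pfister forms}
The signature is a ring homomorphism from the Witt ring $W(A)$ to $C(\sper A,\Z)$. For units $a_1,\dots,a_n$ put
\[
\phi(a_1,\dots,a_n)=\langle 1,a_1\rangle\otimes\cdots\otimes\langle 1,a_n\rangle .
\]
Then
\begin{equation}\label{eq:pfister}
\sign\phi(a_1,\dots,a_n)=2^n\,\ind_{H(a_1,\dots,a_n)} .
\end{equation}
If $A$ is local, these forms additively generate the $n$th power $I^n(A)$ of the ideal of even rank forms, so signatures of elements of $I^n(A)$ are divisible by $2^n$.

Write $\phi_i=\phi(a_1,\dots,a_i)$ and $\phi_0=\langle1\rangle$. We have $\phi_n=\langle 1\rangle\perp\phi'$, where $\phi'=a_1\phi_0\perp\cdots\perp a_n\phi_{n-1}$ is the pure part. The form that controls the cell $H(a_1,\dots,a_n)$ will be
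\[
\psi(a_1,\dots,a_n)=\langle 1\rangle\perp-\phi' .
\]

\subsection{The signature and the fundamental ideal of a field}
Let $K$ be a field, and abbreviate $H^n(K)=H^n_{\acute et}(K,\Z/2\Z)$. Recall that $\vcd(K)$ is the cohomological $2$-dimension of $K(\sqrt{-1})$. We quote four results.
\begin{enumerate}[(F1)]
\item Pfister's local-global principle: an element of $W(K)$ with zero signature at all orderings is killed by a power of $2$ \cite[Chapter VIII]{Lam}.
\item An isotropic Pfister form is hyperbolic, and $c\phi\simeq\phi$ for each nonzero value $c$ of a Pfister form $\phi$ \cite[Chapter X]{Lam}.
\item The Arason--Pfister Hauptsatz: a form of dimension less than $2^n$ with class in $I^n(K)$ is hyperbolic. In particular $\bigcap_n I^n(K)=0$ \cite[Chapter X]{Lam}.
\item The Milnor conjecture: there is an isomorphism of graded rings with components $e_n:I^n(K)/I^{n+1}(K)\to H^n(K)$, sending $\langle 1,-a\rangle$ to the square class $(a)$ \cite{V,OVV}.
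\end{enumerate}
The following consequences are well known.

\begin{lemma}\label{lem:field}
Suppose that $\vcd(K)\leq s$.
\begin{enumerate}[(i)]
\item The signature is injective on $I^j(K)$ for $j>s$.
\item If $n>\max(s,1)$ and $a_1,\dots,a_n\in K^*$, then $\psi(a_1,\dots,a_n)$ is isotropic.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=K(\sqrt{-1})$, so that $H^n(L)=0$ for $n>s$.

(i) By the long exact sequence of a quadratic extension, the kernel of multiplication by $(-1)$ on $H^n(K)$ is the image of the corestriction from $H^n(L)$. This holds trivially if $L=K$. Since $e_1(\langle1,1\rangle)=(-1)$, it follows from (F4) that
\[
2:I^n(K)/I^{n+1}(K)\longrightarrow I^{n+1}(K)/I^{n+2}(K)
\]
is injective for $n>s$. By (F3), a nonzero $q\in I^j(K)$ lies in $I^n(K)\setminus I^{n+1}(K)$ for some $n\geq j$. Hence no power of $2$ kills $q$, and $\sign q\neq0$ by (F1).

(ii) Let $\phi=\phi(a_1,\dots,a_n)$. If $\phi$ is isotropic, it is hyperbolic. Its subform $\phi'$ has dimension $2^n-1>2^{n-1}$, so $\phi'$ is isotropic, and so is $\psi$.

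Suppose that $\phi$ is anisotropic. By (F4) we have $I^n(L)=I^{n+1}(L)$, so $\phi_L$ is hyperbolic by (F3). A nontrivial zero $x+\sqrt{-1}\,y$ of $\phi_L$ gives orthogonal vectors $x,y$ over $K$ with $\phi(x)=\phi(y)=c\neq0$. Thus $\langle 1,1\rangle$ is a subform of $c\phi\simeq\phi$. By Witt cancellation $\phi'$ represents $1$, so $\psi$ is isotropic.
\end{proof}

\section{Cells over a local ring}

\subsection{Partitions into cells}

\begin{lemma}\label{lem:partition}
Let $(A,\m)$ be a local ring. Every open cover of $\sper A$ is refined by a finite partition into cells. In particular, the indicator functions of cells generate the group $C(\sper A,\Z)$.
\end{lemma}

\begin{proof}
Let $P=P_\eta$ be a maximal prime cone, and let $a(\eta)>0$. We claim that $\eta\in H(u)\subset H(a)$ for some unit $u$. We may assume that $a\in\m$. The preordering $P-aP$ strictly contains $P$, so it contains $-1$ by (R3). Hence $(ta)(\eta)\geq1$ for some $t\in P$. The unit
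\[
u=(1+t^2)a-1
\]
is positive at $\eta$, because $1+t^2>t$ there. Wherever $u$ is positive, so is $a$. This proves the claim.

Consequently every such $\eta$ lies in a cell contained in a member of the cover. These cells cover $\sper A$ by (R2), and finitely many suffice by (R1). If $u_1,\dots,u_m$ are all the units used to define them, then the nonempty cells $H(\pm u_1,\dots,\pm u_m)$ form the required partition.
\end{proof}

Let $X$ be a scheme, $x\in X$, and $\F$ an abelian sheaf on $X_r$. The space $\sper\Ocal_{X,x}$ is the inverse limit of the spectral spaces $U_r$, for $U$ an affine neighbourhood of $x$. Sections of a sheaf on such a limit are the colimit of the sections \cite[Sheaves on Spaces]{Stacks}, so
\begin{equation}\label{eq:stalk}
(\supp_*\F)_x=\Gamma(\sper\Ocal_{X,x},\F).
\end{equation}
We obtain at once a theorem of Scheiderer \cite[Theorem 19.2]{S94}.

\begin{corollary}\label{cor:exact}
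The functor $\supp_*$ is exact, and $H^p_{Zar}(X,\supp_*\F)\simeq H^p(X_r,\F)$ for all $p\geq0$.
\end{corollary}

\begin{proof}
Let $\F\to\G$ be an epimorphism. A section of $\G$ over $\sper\Ocal_{X,x}$ lifts to $\F$ on the members of an open cover. By Lemma \ref{lem:partition} we may take these to be disjoint, so the section lifts globally. Exactness follows from \eqref{eq:stalk}, and the Leray spectral sequence gives the second assertion.
\end{proof}

\subsection{From residue fields to the ring}

\begin{lemma}\label{lem:weak}
Let $A$ be a ring and let $q=\langle u_1,\dots,u_m\rangle$ with $u_i\in A^*$. If $q$ is isotropic over $k(\p)$ for every prime $\p$, then $-1$ is a sum of values of $q$ over $A$.
\end{lemma}

\begin{proof}
Let $M$ be the set of sums of values of $q$, and put $J=M\cap-M$. Then $J$ is an additive group stable under multiplication by squares. Since $a=(\frac{a+1}{2})^2-(\frac{a-1}{2})^2$, it is an ideal. Moreover, if a sum of elements of $M$ lies in $J$, then each summand lies in $J$.

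Suppose that $J\neq A$, and choose a prime $\p$ minimal over $J$. The local ring $B=A_\p/JA_\p$ has residue field $k(\p)$, and its maximal ideal consists of nilpotents. Lift a nontrivial zero of $q$ over $k(\p)$ to a vector $y\in B^m$ with some coordinate $y_k=1$. Then $q(y)=u_k\nu$ with $\nu$ nilpotent. The binomial series gives a unit $w\in B$ with $w^2=1-\nu$, and replacing $y_k$ by $w$ makes $q(y)=0$.

Clearing denominators, we find $z\in A^m$ with $z_k\notin\p$ and $\sum u_iz_i^2\in J$. The summand $u_kz_k^2$ then lies in $J\subset\p$, a contradiction. So $J=A$, and $-1\in M$.
\end{proof}

\subsection{Removing one inequality}

\begin{proposition}\label{prop:shorten}
Let $A$ be a local ring and let $a_1,\dots,a_n\in A^*$, with $n\geq 2$. Suppose that $\psi(a_1,\dots,a_n)$ is isotropic over $k(\p)$ for every prime $\p$. Then
\[
H(a_1,\dots,a_n)=H(b_1,\dots,b_{n-1})
\]
for some units $b_1,\dots,b_{n-1}$.
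\end{proposition}

\begin{proof}
Lemma \ref{lem:weak} gives an identity $-1=\sigma-\sum_i a_it_i$, where $\sigma$ is a sum of squares and $t_i$ is a sum of values of $\phi_{i-1}$. Therefore
\[
\sum_i a_it_i\geq1\ \text{ on }\sper A,\qquad t_i\geq 0\ \text{ on }H(a_1,\dots,a_{i-1}).
\]
Put $N=2\sum_i(1+a_i^2)$. As $A$ is local, one of $Nt_i+1$ and $Nt_i+2$ is a unit. Choose $\varepsilon_i\in\{1,2\}$ accordingly and set
\[
c_i=a_i(Nt_i+\varepsilon_i)\in A^*.
\]
On $H(a_1,\dots,a_{i-1})$ the elements $c_i$ and $a_i$ have the same sign. Induction on $i$ gives $H(a_1,\dots,a_i)=H(c_1,\dots,c_i)$. At every point of $\sper A$ we have
\[
\sum_i c_i\ \geq\ N-2\sum_i|a_i|\ >\ 0,
\]
so the $c_i$ are nowhere all negative. Hence
\[
H(a_1,\dots,a_n)=H(c_1,\dots,c_n)=H(c_1c_2,\,c_1c_3,\dots,c_1c_n).\qedhere
\]
\end{proof}

\subsection{Regular local rings}
Regularity enters through the following standard specialization argument, compare \cite{CT}.

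\begin{lemma}\label{lem:regular}
Let $(A,\m)$ be a regular local ring with fraction field $K$.
\begin{enumerate}[(i)]
\item A diagonal form with entries in $A^*$ that is isotropic over $K$ is isotropic over $k(\p)$ for every prime $\p$.
\item A function in $C(\sper A,\Z)$ takes all of its values on $\sper K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After localizing, we may assume that $\p=\m$. We use induction on $\dim A$, the case of a field being trivial. Take $\pi\in\m\setminus\m^2$. Then $A/\pi A$ is regular of smaller dimension, and its fraction field is the residue field of the discrete valuation ring $A_{(\pi)}$. Scale a nontrivial zero over $K$ to a primitive vector over $A_{(\pi)}$, and reduce it modulo $\pi$. This gives a nontrivial zero over the fraction field of $A/\pi A$, and the induction hypothesis applies.

(ii) By Lemma \ref{lem:partition}, it suffices to show that a cell $H(u_1,\dots,u_m)$ missing $\sper K$ is empty. By (R3), the preordering of $K$ generated by the $u_i$ contains $-1$. So some multiple $r\times\phi(u_1,\dots,u_m)$ is isotropic over $K$, hence over every $k(\p)$ by (i). This form would be positive definite at any point of the cell, so there is no such point.
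\end{proof}

\section{On the global signature}

\subsection{The sheaves $\I^j$}\label{sub:sheaves}
Let $X$ be an integral regular scheme with function field $K$. Let $\W$ be the Zariski sheaf associated to $U\mapsto W(U)$. Its stalks are the groups $W(\Ocal_{X,x})$, and the signature defines a morphism $\Sign:\W\to\supp_*\Z$. Let $\overline{\W}$ be the image of $\W$ in the constant sheaf $W(K)$, and put
\[
\I^j=\overline{\W}\cap I^j(K).
\]
If $X$ is a scheme over a field, the maps $W(\Ocal_{X,x})\to W(K)$ are injective \cite[Theorem 6.1]{BGPW}. In that case $\overline{\W}=\W$, and $\I^j$ is the sheaf defined in \cite[\S3.1]{J14}, where the same injectivity is part of the setup.

By \eqref{eq:stalk} and Lemma \ref{lem:regular}(ii), the values of the signature of a germ of $\W$ are the signatures of its image in $W(K)$. So $\Sign$ factors through $\overline{\W}$ and restricts to
\[
\Sign_j:\I^j\longrightarrow\supp_*2^j\Z .
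\]
Like the morphism of that name in \cite{J14}, it is induced by the total signature of $K$, so the two agree.

\subsection{The global signature and the fundamental ideal}
Let $\Hcal^j$ be the Zariski sheaf associated to $U\mapsto H^j_{\acute et}(U,\Z/2\Z)$.

\begin{theorem}\label{thm:main}
Let $X$ be an integral regular scheme over $\Zh$ whose function field satisfies $\vcd(K)\leq s$. Let $j\geq s+1$.
\begin{enumerate}[(i)]
\item The morphism $\Sign_j:\I^j\to\supp_*2^j\Z$ is an isomorphism. Moreover, $\I^j_x$ is the image of $I^j(\Ocal_{X,x})$ in $W(K)$ for every $x\in X$.
\item If $X$ is a scheme over a field, the sequence $0\to\I^{j+1}\to\I^j\xrightarrow{e_j}\Hcal^j\to0$ is exact, and the signature identifies it with
\[
0\to\supp_*2^{j+1}\Z\to\supp_*2^j\Z\to\supp_*\Z/2\Z\to0 .
\]
\item For all $p\geq0$, the signature induces $H^p_{Zar}(X,\I^j)\simeq H^p(X_r,2^j\Z)$.
\item If $X$ is separated, smooth and of finite type over $\R$, then for all $p\geq 0$
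\[
H^p_{Zar}(X,\I^j)\simeq H^p_{sing}(X(\R),2^j\Z)\simeq H^p_{sing}(X(\R),\Z).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $A=\Ocal_{X,x}$, and consider the maps
\[
I^j(A)\longrightarrow\I^j_x\xrightarrow{\ \Sign_j\ }C(\sper A,2^j\Z).
\]
The second is injective by Lemma \ref{lem:field}(i), since $\I^j_x\subset I^j(K)$. Both assertions follow once we know that the composite is surjective. By Lemma \ref{lem:partition} and \eqref{eq:pfister}, it is enough to define each cell $H(a_1,\dots,a_n)$ by exactly $j$ units.

If $n<j$, append copies of $1$. If $n>j$, then $\psi(a_1,\dots,a_n)$ is isotropic over $K$ by Lemma \ref{lem:field}(ii), hence over every residue field of $A$ by Lemma \ref{lem:regular}(i). Proposition \ref{prop:shorten} lowers $n$ by one, and we repeat until $n=j$.

(iii) Combine (i) with Corollary \ref{cor:exact}.

(iv) For separated schemes of finite type over $\R$, the cohomology of $X_r$ with constant coefficients is the singular cohomology of $X(\R)$ \cite[\S15]{S94}. So (iv) is a case of (iii).

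(ii) Keep $A=\Ocal_{X,x}$. As $A$ contains a field, the stalk $\Hcal^j_x=H^j_{\acute et}(A,\Z/2\Z)$ injects into $H^j(K)$ \cite{BO,Panin}. By (i), $\I^j_x$ is generated by Pfister forms with unit entries, so $e_j$ maps it into $\Hcal^j_x$. By (F4) the kernel is $\I^{j+1}_x$.

For surjectivity we use the mod $2$ signature $h_j:\Hcal^j_x\to C(\sper A,\Z/2\Z)$ of \cite{CTP,S94}, given by restricting a class to the real closures of the ordered residue fields. Over $K$ we have $h_j(e_jq)=2^{-j}\sign q \bmod 2$, as one checks on Pfister forms. Given $\alpha\in\Hcal^j_x$, use (i) to choose $q\in\I^j_x$ with $2^{-j}\sign q\equiv h_j(\alpha) \bmod 2$. Write $\alpha-e_j(q)=e_j(q')$ with $q'\in I^j(K)$. Then $\sign q'$ is divisible by $2^{j+1}$. Part (i) for $\spec K$, in degrees $j+1$ and $j$, shows that $q'\in I^{j+1}(K)$. Hence $\alpha=e_j(q)$.

The first sequence is therefore exact. The second is exact by Corollary \ref{cor:exact}, and (i) identifies the two.
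\end{proof}

For a real variety of dimension $d$, the field $K(\sqrt{-1})$ has transcendence degree $d$ over $\mathbb{C}$. So we may take $s=d$, and Theorem \ref{thm:intro} follows.

\begin{remark}
The surjectivity argument needs only $j\geq\max(s,1)$. It also applies to a singular local ring all of whose residue fields have $\vcd\leq s$, because Lemma \ref{lem:field}(ii) can then be used on each residue field directly. For smooth real varieties, stronger surjectivity statements at $j=d$ are proved by other methods in \cite{BL}.
\end{remark}

\subsection{Passing to the limit}
Without a bound on $\vcd(K)$, no shortening of cells is required. The following statement is also due to Jacobson. In \cite{J14}, its second half is deduced from Mah\'e's theorem on the cokernel of the signature \cite{M82}.

\begin{proposition}\label{prop:limit}
Let $X$ be an integral regular scheme over a field. The maps $2^{-j}\Sign_j$ and the map $\Sign$ induce isomorphisms
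\[
\varinjlim\bigl(\W\xrightarrow{2}\I\xrightarrow{2}\I^2\xrightarrow{2}\cdots\bigr)\simeq\supp_*\Z,
\qquad
\W[1/2]\simeq\supp_*\Zh .
\]
\end{proposition}

\begin{proof}
On stalks, both maps are surjective by Lemma \ref{lem:partition} and \eqref{eq:pfister}. Both are injective by (F1), since $\W_x\subset W(K)$.
\end{proof}

\section{Higher signatures}

We finish by recovering the two main applications in \cite{J14}. The deductions follow Jacobson's and rest, like his, on the coniveau spectral sequence.

\subsection{The Atiyah--Hirzebruch spectral sequence}
Let $X$ be a noetherian, regular, separated scheme over a field. By \cite[Theorem 7.2]{BW} and \cite[Lemma 4.2 and Theorem 6.1]{BGPW}, the coniveau spectral sequence for the derived Witt groups $W^i(X)$ has
\begin{equation}\label{eq:coniveau}
E_2^{p,q}=H^p_{Zar}(X,\W)\ \text{ if }4\mid q,\qquad E_2^{p,q}=0\ \text{ otherwise}.
\end{equation}
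It converges strongly when $\dim X$ is finite. For $0\leq i\leq3$, the higher signature $\sign^i$ is defined as the edge map $W^i(X)\to H^i_{Zar}(X,\W)$ followed by the map to $H^i(X_r,\Z)$ induced by $\Sign$.

\begin{corollary}
There is a spectral sequence abutting to $W^{p+q}(X)[1/2]$, with $E_2^{p,q}=H^p(X_r,\Zh)$ if $4\mid q$ and $E_2^{p,q}=0$ otherwise. If $\dim X$ is finite, it converges strongly, and the maps $\sign^i[1/2]$ are edge maps.
\end{corollary}

\begin{proof}
Invert $2$ in \eqref{eq:coniveau}. This commutes with cohomology because $X$ is noetherian. Now apply Proposition \ref{prop:limit} and Corollary \ref{cor:exact} on each connected component of $X$.
\end{proof}

\subsection{Bounding the order of torsion}

\begin{corollary}
Suppose in addition that $X$ is integral, that $\dim X$ and $\vcd(K)$ are finite, and that the groups $H^p(X_r,\Z)$ are finitely generated. Then $2^NW^i(X)$ is finitely generated for some $N$. In particular, the torsion of $W^i(X)$ has bounded order, and the quotient by the torsion is free of finite rank.
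\end{corollary}

\begin{proof}
Consider the abelian groups $G$ such that $2^NG$ is finitely generated for some $N$. This class is closed under subgroups and quotients. It is also closed under extensions. Indeed, let $G'\subset G$, with $2^aG'$ and $2^b(G/G')$ finitely generated, and let $G_0\subset G$ be a finitely generated subgroup mapping onto $2^b(G/G')$. Then $2^{a+b}G\subset G_0+2^aG'$.

Take $j>\vcd(K)$. Since $2^j\W\subset\I^j$, multiplication by $2^j$ on $H^p_{Zar}(X,\W)$ factors through $H^p_{Zar}(X,\I^j)$, which is finitely generated by Theorem \ref{thm:main}(iii). So all terms of \eqref{eq:coniveau} belong to the class, and hence so does $W^i(X)$.
\end{proof}

\end{document}
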